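\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\noindent{\sc Proof. }}{\hfill$\Box$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\sc Proof of #1. }}{\hfill$\Box$\par\medskip}
\newcommand{\py}{\mathbf{P}}
\newcommand{\ey}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dof}{\bf\boldmath}

\begin{document}

\title{Percolating Hard Spheres from Dimension Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"aggstr\"om and Meester asked whether the points of a homogeneous Poisson process in $\R^d$ can be made the centres of non-overlapping spheres, invariantly under translations, so that some cluster of touching spheres is unbounded. Cotar, Holroyd and Revelle showed that this can be done for $d\ge45$. We prove that it can be done for every $d\ge7$, and that the radii can be a deterministic translation-equivariant function of the Poisson process.
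\end{abstract}

\section{Introduction}

Let $\Pi$ be a homogeneous Poisson process in $\R^d$, with support $[\Pi]$. A {\dof Poisson hard sphere process} is a random assignment of radii $r(x)\ge0$ to the points $x\in[\Pi]$ such that $r(x)+r(y)\le|x-y|$ for $x\ne y$. Its {\dof clusters} are the connected components of the union of the resulting closed balls, and it {\dof percolates} if some cluster is unbounded. It is {\dof invariant} if the law of the collection of balls is preserved by translations. It is a {\dof factor} if this collection is almost surely equal to a measurable function of $\Pi$ that commutes with translations. Every factor is invariant.

\begin{thm}\label{main}
For every $d\ge7$ there is a Poisson hard sphere process which is a factor and percolates almost surely. Its radii are positive and bounded by a constant.
\end{thm}

H\"aggstr\"om and Meester \cite{HM} showed that the lilypond model, in which all spheres grow at equal speed until they are blocked, does not percolate; see \cite{LP} for quantitative versions. They asked whether any invariant Poisson hard sphere process does. Cotar, Holroyd and Revelle \cite{CHR} observed that the answer is negative for $d=1$, and proved that it is positive for $d\ge45$. We know of no later improvement of that bound. Their construction uses additional randomness and a weak limit, and they left open both the range $2\le d\le44$ and the existence of a percolating factor in any dimension. Theorem \ref{main} settles the first problem for $7\le d\le44$ and answers the second. The dimensions $2\le d\le6$ remain open.

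The proof has two parts. In \cite{CHR} a cluster is grown one sphere at a time and compared with planar percolation, so each step must succeed with probability close to $1$. We instead count directed chains of touching spheres by the second moment method, as was done for oriented percolation by Kesten and by Cox and Durrett \cite{CD}. This needs only that a sphere have a moderate expected number of successors. The new difficulties are that two chains may use the same centre with different radii, and that their spheres may overlap.

In the second part we join long finite chains into infinite trees, using a hierarchy of scales in the spirit of \cite{HP}. One radius of a chain determines all the others, so two given chains cannot in general be joined exactly. We join them with a small error, and remove all the errors at the end by a summable perturbation of the radii.

Here is the joining statement. Write $\omega_n$ for the volume of the unit ball in $\R^n$. By scaling, we may take the intensity of $\Pi$ to be $\lambda=3/(2\omega_d)$. For a ball $B$ of radius $r$, let $B^s$ be the concentric open ball of radius $r+s$. Given $\eta>0$, a {\dof string} is a sequence of balls $A_1,\dots,A_N$ with radii in $[1/4,1]$, centred at Poisson points, such that consecutive balls touch and $A_i^{\eta/2}$ contains no Poisson point but its centre. It {\dof joins} a ball $A$ to a ball $A'$ with {\dof error} $\delta$ if
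\begin{itemize}
\item $A_1$ touches $A$;
\item the distance between the centres of $A_N$ and $A'$ is the sum of their radii plus $\delta$;
\item non-consecutive terms of $A,A_1,\dots,A_N,A'$ remain disjoint when enlarged by $\eta/2$.
\end{itemize}

Suppose that $A,A'$ have centres $x,x'$ at a large distance $D$, and put $e=(x'-x)/D$ and $s(y)=\min\{(y-x)\cdot e,\,(x'-y)\cdot e\}$. Let $H,H'$ be the balls of radius $3/4$, centred on the segment $xx'$, which touch $A,A'$ respectively. Define
$$R(A,A')=H^\eta\cup H'^\eta\cup\Big\{y: s(y)\ge\tfrac54,\ \mathrm{dist}(y,\text{line }xx')\le\min\{2s(y)+1,3\sqrt D\}\Big\}.$$

\begin{thm}\label{join}
For $d\ge7$ there exist $\eta,c>0$ and $D_0<\infty$ with the following property. Let $A,A'$ be balls with radii in $[1/2,1]$ and centres at distance $D\ge D_0$. With probability at least $c$, some string joins $A$ to $A'$ with error $|\delta|\le1/D$, and has all its $\eta/2$-enlarged balls inside $R(A,A')$.
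\end{thm}

Section \ref{construction} defines the chains and their weights. Section \ref{proof} bounds the second moment and proves Theorem \ref{join}. Section \ref{stat} proves Theorem \ref{main}.

\section{Construction}\label{construction}

Put $m=d-1\ge6$. We write points of $\R^d$ as $(w,t)$, with {\dof horizontal} part $w\in\R^m$ and {\dof height} $t$. Let $\sigma=m\omega_m$ be the area of the unit sphere of $\R^m$, and let $|\cdot|$ also denote volume. The parameter $\eta=\eta(d)>0$ is small and will be fixed in Lemma \ref{two}. We abbreviate $B^+=B^\eta$. Constants $c,C$ may depend on $d$ and $\eta$, while constants implicit in $O(\eta)$ depend only on $d$.

\subsection*{Chains}

Let $\gamma=5(m+2)/16$. For $n\ge1$ let $a_n,b_n$ have density $f(a)=\gamma a^{\gamma-1}$ on $(0,1)$, and let $\theta_n$ be uniform on the unit sphere of $\R^m$, all independently. Given initial values $a_0,b_0\in(0,1)$ and $W_0\in\R^m$, define
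\begin{gather*}
p_n=\tfrac12+(\tfrac12-\eta)a_n,\qquad q_n=\tfrac12+(\tfrac12-\eta)b_n,\\
\rho_n^2=(p_{n-1}+q_n-1)(q_{n-1}+p_n+1),\qquad W_n=W_{n-1}+\rho_n\theta_n .
\end{gather*}
Let $B_n$ be the ball with top $(W_n,n+p_n)$ and bottom $(W_n,n-q_n)$. Its radius is $r_n=(p_n+q_n)/2$, and its centre is $X_n=(W_n,T_n)$, where $T_n=n+(p_n-q_n)/2$. We call $B_1,\dots,B_n$ a {\dof chain} from $B_0$. The {\dof standard} initial ball has centre $0$ and radius $3/4$.

The two factors of $\rho_n^2$ are $(r_{n-1}+r_n)\mp(T_n-T_{n-1})$, so consecutive balls touch. The enlarged ball $B_n^+$ lies in the open unit ball centred at $(W_n,n)$, so non-consecutive enlarged balls are disjoint. We also have $1/2<r_n<1-\eta$, $|T_n-n|<1/4$ and $\rho_n\le\sqrt3$. Since $W_n$ is a martingale, Doob's inequality gives
\begin{equation}\label{doob}
\py\Big(\max_{i\le n}|W_i-W_0|\le3\sqrt n\Big)\ge\tfrac23 .
\end{equation}

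\subsection*{Weights}

Given $B_0$, a chain is determined by its centres $x=(x_1,\dots,x_n)$. These have a Lebesgue density $Q(x)$, whose one-step factor is computed in (\ref{dens}) below. Let $U=\bigcup_{i=1}^nB_i^+$. The chain is {\dof open} if $[\Pi]\cap U=\{x_1,\dots,x_n\}$, and its {\dof weight} is $\lambda^{-n}e^{\lambda|U|}Q(x)$.

We use the multivariate Mecke formula \cite[Theorem 4.4]{LPbook}. It says that the expected sum of a function $h(x,\Pi)\ge0$ over $n$-tuples of distinct Poisson points is $\lambda^n\int\ey h(x,\Pi+\sum_i\delta_{x_i})\,dx$. It gives
\begin{equation}\label{plant}
\ey\sum_{\text{open chains }x}\text{weight}(x)\,h(x,\Pi)=\ey\,h(X,\Pi^X).
\end{equation}
On the right, $X$ is the random chain, and the {\dof planted} process $\Pi^X$ is obtained from an independent Poisson process by deleting the points in $U$ and adding $X_1,\dots,X_n$. This is the familiar spine description of a size-biased law (compare \cite{LPP}). In particular, the total weight of the open chains of length $n$ has mean $1$.

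\section{Proof of Construction}\label{proof}

We begin with two geometric estimates. We then bound some $L^2$ norms associated with a single chain, and show that they control the interaction of two chains.

\subsection*{Lenses}

\begin{lemma}\label{lens}
Let $d\ge7$.
\begin{itemize}
\item[(i)] If two open balls have radii at most $1$ and neither contains the centre of the other, then $\lambda$ times the volume of their intersection is at most $\kappa:=0.212$.
\item[(ii)] If $B$ has radius $r$ and $z\in\R^d$, then $\lambda|B\cap(B+z)|\le0.262\,r^{2m-1}|z|^{2-m}$.
\end{itemize}
\end{lemma}

\begin{pf}
The fraction of a unit ball covered by a translate at distance $z\le2$ is
$$\psi(z)=\frac{2\omega_m}{\omega_d}\int_{z/2}^1(1-t^2)^{m/2}dt .$$
The number $\psi(1)$ is the probability that the first coordinate of a uniform point of the ball exceeds $1/2$ in modulus. It decreases with $d$, and equals $289/2048$ for $d=7$. Enlarging the smaller ball to the size of the larger gives (i).

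For (ii), insert the factor $2t/z\ge1$ in the integral. Since $\omega_{m+2}=2\pi\omega_m/(m+2)$, the ratio $\omega_{m+2}/\omega_{m+1}$ is decreasing, and $z^2(1-z^2/4)\le1$, we get
$$z^{m-2}\psi(z)\le\frac{2\omega_{m+2}}{\pi\omega_{m+1}}z^{m-3}\Big(1-\frac{z^2}4\Big)^{m/2+1}\le\frac{35}{64}z^3\Big(1-\frac{z^2}4\Big)^4 .$$
The right side is largest at $z^2=12/11$, where it is less than $0.1744$. Finally $\lambda|B|=\frac32r^{m+1}$.
\end{pf}

\subsection*{Random flights}

Let $c_m^{-1}=\int_{-1}^1(1-t^2)^{(m-3)/2}dt$, and define
$$I_2=2c_m^2\int_0^1\big(2x(1-x^2)\big)^{m-3}dx,\qquad I_k=\frac{2(m/4k)^{m/2}}{\Gamma(m/2)}+16^{2-k}I_2\quad(k\ge3).$$
For $m=6$ these are $I_2=128/(45\pi^2)$ and $I_k=27/(8k^3)+16^{2-k}I_2$.

\begin{lemma}\label{flight}
For $k\ge2$ and fixed $\rho_1,\dots,\rho_k>0$, the density $\nu$ of $\sum_i\rho_i\theta_i$ satisfies
$$\sigma\|\nu\|_2^2\le I_k\prod_{i=1}^k\rho_i^{-m/k}.$$
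Each $I_k$ is non-increasing in $m\ge6$.
\end{lemma}

\begin{pf}
Let $j(|\xi|)$ be the characteristic function of $\theta_1$. By Plancherel's theorem and H\"older's inequality, it suffices to show that
$$\sigma(2\pi)^{-m}\int_{\R^m}j(|\xi|)^{2k}d\xi\le I_k.$$
The inner product $\theta_1\cdot\theta_2$ has density $c_m(1-t^2)^{(m-3)/2}$. Hence $\theta_1+\theta_2$ has density $c_m\sigma^{-1}|z|^{-1}(1-|z|^2/4)^{(m-3)/2}$ on $\{|z|<2\}$. Integrating its square gives equality for $k=2$.

The product formula for Bessel functions reads $j(t)=\prod_i(1-t^2/z_i^2)$, with real zeros $z_i$ and $\sum_iz_i^{-2}=1/(2m)$. So $0\le j(t)\le e^{-t^2/2m}$ up to the first zero. Projection onto three coordinates shows that $j(t)$ is an average of values of $(\sin s)/s$, so $j\ge-1/4$. The equation $j''+(m-1)j'/t+j=0$ shows that $j^2+j'^2$ decreases. Applying this from the first local minimum onwards, we obtain $|j|\le1/4$ beyond the first zero. Thus $j^{2k}\le e^{-kt^2/m}+16^{2-k}j^4$, which gives the case $k\ge3$.

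The sequence $c_m^{-1}$ is log-convex, so $c_{m+1}/c_m\le c_7/c_6<1.11$. Since $2x(1-x^2)<0.77$ and $1.11^2\times0.77<1$, the number $I_2$ decreases with $m$. For $k\ge3$ and $x=m/2\ge3$, the logarithmic derivative of $(x/2k)^x/\Gamma(x)$ is at most $1+1/x-\log2k<0$.
\end{pf}

\subsection*{One chain}

Define
$$F(a,b)=a^{-(2m-3)/16}\,b^{-m/32},\qquad F_k=F(a_k,b_k)\ge1 .$$
The two exponents have modulus at most $2\gamma/5$ and $\gamma/10$, so $\ey F_k\le(0.6\times0.9)^{-1}<1.86$ for $k\ge1$. Define functions $g_k,\varphi_k$ on $\R^d$ by
$$g_k(x)\,dx=\ey\big[F_k\,e^{\lambda|B_k|/2};\,X_k\in dx\big],\qquad\varphi_k(y)=\ey\big[F_k;\,y\in B_k^+\big].$$
The first will control shared centres and the second will control overlaps.

\begin{lemma}\label{one}
Let $d\ge7$ and let $\eta$ be small enough. There are numbers $G_k,V_k\le Ck^{-m/2}$ such that, for all $k\ge1$ and every initial ball,
$$\lambda^{-1}\|g_k\|_2^2\le G_kF_0^2,\qquad\lambda\|\varphi_k\|_2^2\le V_kF_0^2,$$
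and such that
\begin{equation}\label{crit}
\sum_{k\ge1}G_k+2.14\Big(\sum_{k\ge1}V_k+3.72\sum_{k\ge2}\sqrt{V_kV_{k-1}}\Big)\le0.96 .
\end{equation}
\end{lemma}

\begin{pf}
We first take $\eta=0$. With $u(a)=(1+a)/2$, we then have $r_n=(u(a_n)+u(b_n))/2$ and $T_n=n+(a_n-b_n)/4$. The inequality of arithmetic and geometric means gives $2+x\ge4(2/3)^{3/4}x^{1/4}\ge\beta x^{1/4}$, where $\beta=2.95$. Further applications of it give
\begin{equation}\label{amgm}
\rho_n^2\ge\beta\,(a_{n-1}b_n)^{1/2}(b_{n-1}a_n)^{1/8},\qquad r_{n-1}+r_n\ge2(a_{n-1}b_{n-1}a_nb_n)^{1/8}.
\end{equation}
Our bounds will be expressed through the integrals
$$M(s,v)=\int_0^1a^se^{v\,u(a)^d}da,\qquad N(s,s',j)=\int_0^1\!\!\int_0^1a^sb^{s'}\Big(\frac{u(a)+u(b)}2\Big)^jda\,db .$$

\medskip\noindent{\em The first step.}
The map $(a_1,b_1)\mapsto(r_1,T_1)$ has Jacobian of modulus $1/8$, and $\rho_1d\rho_1=(r_0+r_1)dr_1$ at fixed height. Hence the density of $X_1$ is
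\begin{equation}\label{dens}
\frac{8f(a_1)f(b_1)}{\sigma\rho_1^{m-2}(r_0+r_1)}\le\frac{4f(a_1)f(b_1)}{\sigma\beta^{(m-2)/2}}\,F_0^2\,F(b_1,a_1)^2 ,
\end{equation}
by (\ref{amgm}). The choice of $\gamma$ makes $f(a)f(b)F(a,b)^2F(b,a)^2=\gamma^2$. Also, by convexity,
\begin{equation}\label{conv}
\lambda|B_k|\le\tfrac34\big(u(a_k)^d+u(b_k)^d\big).
\end{equation}
Since $\|g_1\|_2^2$ is the expectation of $F_1^2e^{\lambda|B_1|}$ times the density (\ref{dens}), we may take
$$G_1=\frac{4\gamma^4}{\lambda\sigma\beta^{(m-2)/2}}\,M(\gamma-1,\tfrac34)^2 .$$

Given $a_1,b_1$, the squared $L^2$ norm of $y\mapsto\py(y\in B_1\mid a_1,b_1)$ is $\ey|B\cap(B+\rho_1(\theta-\theta'))|$. Here $B$ has radius $r_1$, and $\theta,\theta'$ are independent uniform horizontal directions. Newton's theorem on spherical averages gives $\ey|\theta-\theta'|^{2-m}=1$. So, by Lemma \ref{lens}(ii), $\lambda$ times this squared norm is at most $0.262\,r_1^{2m-1}\rho_1^{2-m}$. Now take square roots, multiply by $F_1$, and average, using Minkowski's inequality and (\ref{amgm}). The powers of $a_0,b_0$ that arise are bounded by $F_0$, so we may take
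$$V_1=\frac{0.262\,\gamma^4}{\beta^{(m-2)/2}}\,N(\alpha_1,\alpha_1,m-\tfrac12)^2,\qquad\alpha_1=\frac{5m-4}{32}.$$

\medskip\noindent{\em Later steps.}
Let $k\ge2$, and let $\nu$ be the density of $W_k$ conditional on all the $a_i,b_i$. Lemma \ref{flight} and (\ref{amgm}) give
\begin{equation}\label{nu}
\sigma^{1/2}\|\nu\|_2\le I_k^{1/2}\beta^{-m/4}F_0\,\Big(\prod_{i=1}^{k-1}a_ib_i\Big)^{-5m/32k}a_k^{-m/64}\,b_k^{-m/16}.
\end{equation}
The factor involving $1\le i\le k-1$ has expectation
$$J_k=(1-y/k)^{-2(k-1)}\le e^{2y},\qquad y=\frac m{2m+4}.$$
The last two factors of (\ref{nu}), multiplied by $F_k$ and by the density of $(a_k,b_k)$, give $\gamma^2a_k^\alpha b_k^{\alpha'}$, where
$$\alpha=\frac{11m-12}{64},\qquad\alpha'=\frac{7m-12}{32}.$$

Apply Minkowski's inequality at each fixed height, and use (\ref{conv}). This gives
$$\sigma^{1/2}\|g_k(\cdot,k+t)\|_{L^2(\R^m)}\le I_k^{1/2}J_k\beta^{-m/4}F_0\,\gamma^2h(t),$$
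where $h$ is the density of the image of the measure
$$a^\alpha e^{3u(a)^d/8}\;b^{\alpha'}e^{3u(b)^d/8}\,da\,db$$
under $(a,b)\mapsto(a-b)/4$. Thus $\|h\|_2^2$ is $4$ times the squared $L^2$ norm of a convolution. The sharp Young inequality \cite{Be} on $\R$ states that $\|h_1*h_2\|_2^2\le4\cdot3^{-3/2}\|h_1\|_{4/3}^2\|h_2\|_{4/3}^2$. We may therefore take
$$G_k=I_kJ_k^2\,\frac{16\,\gamma^4}{3^{3/2}\lambda\sigma\beta^{m/2}}\,\Big[M(\tfrac43\alpha,\tfrac12)\,M(\tfrac43\alpha',\tfrac12)\Big]^{3/2}.$$

Given the $a_i,b_i$, the restriction of $y\mapsto\py(y\in B_k\mid(a_i,b_i)_i)$ to height $t$ is the convolution of $\nu$ with the indicator of a horizontal slice $D_t$ of a ball of radius $r_k$. Its norm is at most $|D_t|\,\|\nu\|_2$, and
$$\lambda\int|D_t|^2dt\le\omega_mr_k^m\,\lambda|B_k|=\frac{3\sigma}{2m}\,r_k^{2m+1}.$$
By Minkowski's inequality and (\ref{nu}), we may take
$$V_k=I_kJ_k^2\,\frac{3\gamma^4}{2m\beta^{m/2}}\,N(\alpha,\alpha',m+\tfrac12)^2 .$$
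Both $G_k$ and $V_k$ are at most $Ck^{-m/2}$.

\medskip\noindent{\em Reduction to $d=7$.}
When $m$ increases by $1$, the factor $\gamma^4$ is multiplied by at most $(9/8)^4$. The number $y$ increases by at most $1/72$, and $\partial_y\log J_k^2\le4$, so $J_k^2$ is multiplied by at most $e^{1/18}$. The power of $\beta$ is multiplied by $\beta^{-1/2}$. No other factor increases: Lemma \ref{flight} deals with $I_k$, the quantity $\lambda\sigma=3m\omega_m/(2\omega_{m+1})$ is increasing, and the integrands in $M$ and $N$ decrease pointwise. Since
$$(9/8)^4\,e^{1/18}\,\beta^{-1/2}<0.99,$$
every $G_k$ and $V_k$ is at most its value for $m=6$.

\medskip\noindent{\em The case $d=7$.}
Here $\gamma=5/2$, $\lambda\sigma=315/32$, $y=3/8$, $\alpha_1=13/16$, $\alpha=27/32$ and $\alpha'=15/16$. Since $a\le u(a)^2$, we have $\int_0^1a^su(a)^jda\le2/(2s+j+1)$. Expanding the exponential in $M$, and using convexity in $N$, we obtain
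\begin{align*}
M(s,v)&\le\frac1{s+1}+\sum_{i\ge1}\frac{v^i}{i!}\,\frac2{2s+1+7i},\\
N(s,s',j)&\le\frac1{(s'+1)(2s+j+1)}+\frac1{(s+1)(2s'+j+1)} .
\end{align*}
These give
\begin{gather*}
M(\tfrac32,\tfrac34)\le0.5742,\qquad M(\tfrac98,\tfrac12)\le0.585,\qquad M(\tfrac54,\tfrac12)\le0.556,\\
N(\tfrac{13}{16},\tfrac{13}{16},\tfrac{11}2)\le0.1359,\qquad N(\tfrac{27}{32},\tfrac{15}{16},\tfrac{13}2)\le0.1141 .
\end{gather*}
Consequently
$$G_1\le0.602,\quad V_1\le0.0218,\quad G_k\le0.0885\,I_kJ_k^2,\quad V_k\le0.005\,I_kJ_k^2\quad(k\ge2).$$
Using $J_2^2=(16/13)^4$, $J_3^2=(8/7)^8$, and $J_k^2\le e^{3/2}$ for $k\ge4$, we find
$$I_2J_2^2\le0.662,\qquad I_3J_3^2\le0.417,\qquad\sum_{k\ge4}I_kJ_k^2\le0.611 .$$
Therefore $\sum_{k\ge2}G_k\le0.150$ and $\sum_{k\ge1}V_k\le0.0303$, while
$$\sum_{k\ge2}\sqrt{V_kV_{k-1}}\le\sqrt{V_1V_2}+\sum_{k\ge2}V_k\le0.017 .$$
The left side of (\ref{crit}) is thus at most $0.602+0.150+0.201=0.953$.

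\medskip\noindent{\em Positive $\eta$.}
Passing to $\eta>0$ multiplies $a_n,b_n$ by $1-2\eta$ in the geometric formulae. The bounds (\ref{amgm}), the Jacobian and the height scale change by factors $1+O(\eta)$. The bound (\ref{conv}) persists, and $B_k^+$ has radius at most $(1+2\eta)r_k$. The total power of the $\rho_i$ in Lemma \ref{flight} does not depend on $k$. Hence $G_k$ and $V_k$ need only be multiplied by $1+O(\eta)$, uniformly in $k$ and $B_0$, and (\ref{crit}) holds for small $\eta$.
\end{pf}

\subsection*{Two chains}

Partition $\R^m$ into congruent cubes of diameter $1$, called {\dof cells}. Let $Z_n$ be the total weight of the open chains of length $n$ from the standard ball, and let $Z_n(\Delta)$ be the weight of those with $W_n$ in the cell $\Delta$.

\begin{lemma}\label{two}
For $d\ge7$ we can choose $\eta>0$ so that, for all $n\ge1$,
$$\ey Z_n^2\le C\qquad\text{and}\qquad\sum_\Delta\ey Z_n(\Delta)^2\le Cn^{-m/2}.$$
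\end{lemma}

\begin{pf}
Consider two chains from arbitrary initial balls $B_0,B_0'$, with primes marking the second. They can share a centre only at equal indices, since $|T_i-i|<1/4$. Put
$$O_i=\lambda|B_i^+\cap B_i'^+|,\qquad Y_i=\lambda|B_i^+\cap B_{i-1}'^+|+\lambda|B_{i-1}^+\cap B_i'^+|\quad(2\le i\le n),$$
with $Y_1=Y_{n+1}=0$, and let $E_i=O_i+Y_i$. Then $\lambda|U\cap U'|\le\sum_{i\le n}E_i$.

Let $\chi$ be the indicator that no enlarged ball of index $1,\dots,n$ in either chain contains a centre $x_i$ or $x_i'$, $1\le i\le n$, other than its own. Let $h$ be either the constant $1$ or the indicator of $|W_n-W_n'|\le1$. Define
$$u_n(B_0,B_0')=\sum_{S\subseteq\{1,\dots,n\}}\lambda^{-\#S}\int Q(x)Q'(x')\,h\,\chi\,\exp\Big(\sum_{i\le n}E_i\Big),$$
where $x_i'=x_i$ for $i\in S$, and each distinct centre is integrated once. By the Mecke formula, the two quantities in the lemma are bounded by $u_n$ for the two choices of $h$, with both initial balls standard. Let
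$$\bar u_n=\sup_{B_0,B_0'}\frac{u_n(B_0,B_0')}{F_0F_0'},\qquad t_n=\sup_{B_0,B_0'}\frac{\ey h}{F_0F_0'},$$
where the expectation is over independent chains of length $n$. We will derive a renewal inequality for $\bar u_n$.

If $i\in S$, we claim that
\begin{equation}\label{shared}
E_i+Y_{i+1}\le\tfrac12\lambda\big(|B_i|+|B_i'|\big)+O(\eta).
\end{equation}
Suppose that $B_i\subseteq B_i'$. We may ignore the enlargements, at a cost of $O(\eta)$. Then $O_i=\lambda|B_i|$, and the balls $B_{i\pm1}'$ do not overlap $B_i$. Each of $B_{i\pm1}$ lies outside $B_i$, in a cone with apex $x_i$ and half-angle at most $\arcsin(2/3)<\pi/4$. It therefore covers at most a quarter of $B_i'\setminus B_i$. This proves (\ref{shared}).

If $i\notin S$ and $\chi=1$, then Lemma \ref{lens}(i) gives $E_i\le3\kappa$ and $Y_{i+1}\le2\kappa$. Hence
\begin{equation}\label{unshared}
(e^{E_i}-1)\,e^{Y_{i+1}}\le\frac{e^{3\kappa}-1}{3\kappa}\,e^{2\kappa}E_i\le2.14\,E_i .
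\end{equation}

Let $k=\min S$, with $k=n+1$ if $S$ is empty, and expand
$$\exp\Big(\sum_{i<k}E_i\Big)=1+\sum_{j<k}(e^{E_j}-1)\exp\Big(\sum_{j<i<k}E_i\Big).$$
There are three kinds of contribution to $u_n$.

First, the term $1$ with $S=\emptyset$ contributes at most $t_nF_0F_0'$.

Secondly, consider the term $1$ with $\min S=k\le n$. Apply (\ref{shared}) at $k$, and discard the constraints in $\chi$ that involve indices at most $k$. The sum and integral over later indices then give $u_{n-k}(B_k,B_k')\le\bar u_{n-k}F_kF_k'$, after a vertical shift. By Cauchy--Schwarz, the contribution is at most
$$e^{O(\eta)}\,\bar u_{n-k}\,\lambda^{-1}\int g_kg_k'\le e^{O(\eta)}G_k\,\bar u_{n-k}F_0F_0' .$$

Thirdly, consider the term indexed by $j$, summed over all $S\subseteq\{j+1,\dots,n\}$. Using (\ref{unshared}) in the same way, we bound it by $2.14\,\bar u_{n-j}\,\ey[F_jF_j'E_j]$. Now $\ey[F_jF_j'O_j]=\lambda\int\varphi_j\varphi_j'\le V_jF_0F_0'$. For $j\ge2$, the variable $F_j$ is independent of $B_{j-1}$, and $F_{j-1}\ge1$, so
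$$\ey[F_jF_j'Y_j]\le1.86\,\lambda\int(\varphi_j\varphi_{j-1}'+\varphi_{j-1}\varphi_j')\le3.72\sqrt{V_jV_{j-1}}\,F_0F_0' .$$

By Lemma \ref{one}, we can now fix $\eta$ so small that
$$\bar u_n\le t_n+\sum_{k=1}^nw_k\bar u_{n-k},\qquad\text{where }\sum_kw_k\le0.97\text{ and }w_k\le Ck^{-m/2}.$$
For $h=1$ we have $t_n\le1$, so $\bar u_n\le1/0.03$.

For the other choice of $h$, averaging (\ref{nu}) shows that the density of $W_n$ has $L^2$ norm at most $Cn^{-m/4}F_0$ for $n\ge2$. Hence $t_n\le C(n+1)^{-m/2}$ for all $n\ge0$, by Cauchy--Schwarz. Iteration gives $\bar u_n\le\sum_{j\ge0}(w^{*j}*t)_n$. In any splitting of $n$ into $j+1$ parts, some part is at least $n/(j+1)$. Since $t$ is summable, the $j$th term is at most $C(j+1)^{m/2+1}(0.97)^jn^{-m/2}$. Summing over $j$ completes the proof.
\end{pf}

\subsection*{Proof of Theorem \ref{join}}

\begin{pfof}{Theorem \ref{join}}
We grow chains from both ends and connect them across a gap in the middle. Choose coordinates in which $H$ is the standard ball and the centre of $H'$ is vertically above it, at height $D'$. Choose $n$ so that $20\le D'-2(n+1)<22$.

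For a chain of length $n$ from $H$, let $K$ be the ball of radius $3/4$ which touches $B_n$ at its top. Call the chain {\dof good} if it is open, $\max_i|W_i|\le3\sqrt n$, and $K^+$ contains no Poisson point of height less than $n+1$. Let $Z^*(\Delta)$ be the weight of the good chains with $W_n\in\Delta$, and let $\pi_\Delta=\py(Z^*(\Delta)>0)$. Since $K^+$ contains no centre of the chain, (\ref{doob}) and (\ref{plant}) give $\sum_\Delta\ey Z^*(\Delta)\ge\frac23e^{-3/2}$. By Cauchy--Schwarz and Lemma \ref{two},
$$c\le\Big(\sum_\Delta\ey Z^*(\Delta)\Big)^2\le Cn^{-m/2}\sum_\Delta\pi_\Delta .$$
At most $Cn^{m/2}$ cells can be reached, so $\sum_\Delta\pi_\Delta^2\ge cn^{m/2}$.

Make the mirror-image construction downwards from $H'$. It is independent of the first, and has the same probabilities $\pi_\Delta$. The number of cells reached from both sides has mean at least $cn^{m/2}$, and never exceeds $Cn^{m/2}$. Thus, with probability at least $c$, there are $cn^{m/2}$ such cells at mutual distances at least $10$.

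Deleting the Poisson points in $H^+\cup H'^+$ destroys no good chain. So we may carry out this step using only the points outside $H^+\cup H'^+$. Let $\epsilon=\eta/1000$. Independently, with probability at least $c$, each of $H^+,H'^+$ contains exactly one Poisson point, lying within $\epsilon$ of its centre. Condition on a realization of all this. The process in the slab $n+1\le t\le D'-n-1$ is still Poisson.

For each selected cell, choose a good chain from each side, with associated balls $K,K'$. The centres of $K,K'$ lie in the slab, at a distance between $18.5$ and $21.6$. Connect $K$ to $K'$ by a straight row of twelve equal touching balls; their radius lies in $[0.7,0.84]$. We now have a {\dof nominal} sequence of touching balls from $A$ to $A'$, namely
$$H,\ \text{lower chain},\ K,\ \text{row},\ K',\ \text{upper chain},\ H'.$$
Their $\eta$-enlargements lie in $R(A,A')$ for large $D$, because $\rho_i\le\sqrt3$ and $|W_i|\le3\sqrt n$. Non-consecutive enlargements, including those of $A$ and $A'$, are disjoint.

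It remains to find Poisson centres for the fourteen middle balls. Require one point within $\epsilon$ of each nominal centre, except that for one ball in the middle of the row we allow distance $50\epsilon$. Require also that the fourteen enlarged balls contain no other point of the slab. Determine radii successively from $A$, by tangency. Each differs from its nominal value by at most $130\epsilon$. So each resulting ball, enlarged by $\eta/2$, lies in the nominal ball enlarged by $\eta$, and we have a string joining $A$ to $A'$.

Up to a constant, the error $\delta$ is the alternating sum of the distances between consecutive centres. It is at most $32\epsilon$ in modulus when all the points are within $\epsilon$ of their nominal positions. Moving the exceptional point parallel to the row changes $\delta$ monotonically, at a rate between $1.9$ and $2$. Hence the positions giving $|\delta|\le1/D$ have measure at least $c/D$, and the cell succeeds with conditional probability at least $c/D$. The selected cells use disjoint parts of the slab, and $n^{m/2}/D\to\infty$. So at least one succeeds, with conditional probability tending to $1$.
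\end{pfof}

\paragraph{Remark -- the dimension.}
For $d=6$ the quantity $G_1$ alone is close to $1$, so these estimates do not extend to that case. Much is lost by confining each ball to its own slab, which we do in order to make chains automatically self-avoiding.

\section{Stationarization}\label{stat}

We now prove Theorem \ref{main}. We first extract auxiliary randomness from $\Pi$, and then use it to lay out a forest of tubes, along which we place chains and strings.

\subsection*{Auxiliary randomness}

The next lemma adapts the method of Ball \cite{Ba} and Holroyd, Lyons and Soo \cite{HLS}, who extract randomness from the positions of specially selected points; see also \cite{SW}.

\begin{lemma}\label{random}
For $\epsilon>0$, one can construct processes $\Pi',\Xi_1,\Xi_2,\dots$ as measurable translation-equivariant functions of $\Pi$, with the following properties. They are independent Poisson processes. The process $\Pi'$ has intensity $\lambda$, and $\Xi_k$ has intensity $2^{-kd}$ and carries i.i.d.\ uniform marks. Moreover, $\Pi'$ is obtained from $\Pi$ by moving some points by less than $\epsilon$, and each moved point ends within $\epsilon$ of another point of $\Pi'$.
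\end{lemma}

\begin{pf}
Call two points {\dof close} if their distance is less than $\epsilon$. A close pair with midpoint $z$ is a {\dof twin} if no third point is within $3\epsilon$ of $z$, and no other close pair has its midpoint within $10\epsilon$ of $z$. Replacing twins by other close pairs with the same midpoints creates no further close pair, and changes the twin status of no pair.

Condition on the midpoints of the twins and on all points not in twins. By the preceding observation and the Mecke formula, the twins are then $\{z\pm y_z\}$, with the $y_z$ independent and uniform in the ball of radius $\epsilon/2$. Split the digits of the uniform variable $(2|y_z|/\epsilon)^d$ to obtain two independent uniform variables. Use the first to resample $y_z$; this defines $\Pi'$. Use the second to generate a family of marked Poisson processes with the required intensities, translate it by $z$, and restrict it to the Voronoi cell of $z$ among the midpoints of twins. The union of these restrictions has the required conditional law, and is conditionally independent of $\Pi'$.
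\end{pf}

Take $\epsilon=\eta/10$. Until the last step, chains and strings refer to $\Pi'$. We use only levels $k\ge k_0$, where $k_0$ is a large constant, and we write $L=2^k$.

\subsection*{Sticks and links}

The {\dof axis} of a point $\xi\in[\Xi_k]$ is the vertical segment of length $2L$ centred at $\xi$. Its {\dof parent} is the nearest point of $\Xi_{k+1}$ whose height is within $L$ of that of $\xi$, provided this point is within distance $kL$. In that case the {\dof connector} of $\xi$ is the shortest segment from $\xi$ to the axis of its parent. This segment is horizontal. The {\dof tubes} of $\xi$ are the $L^{0.7}$-neighbourhoods of its axis and its connector.

We make $k^2$ attempts to find a chain in the axis tube. Let $e_1$ be a fixed horizontal unit vector, and $e_d$ the vertical one. In attempt $j$, translate the standard ball to $\xi-Le_d+10j\sqrt L\,e_1$. Let $Z$ be the total weight of the open chains of length $n=2L$ from this ball which satisfy the event in (\ref{doob}). Then $\ey Z\ge2/3$ and $\ey Z^2\le C$, so $\py(Z\ge1/3)\ge c$ by the Paley--Zygmund inequality.

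Take the first attempt with $Z\ge1/3$, and use the mark of $\xi$ to choose one of its chains with probability proportional to weight. This is the {\dof stick} of $\xi$. The attempts use disjoint regions, so given the positions of the points of $\Xi_k$, the stick exists with probability at least $1-e^{-ck^2}$.

A {\dof link} of $\xi$ is a string joining a ball of its stick to a ball of its parent's stick, with error at most $L^{-1/2}$ in modulus. We require its $\eta/2$-enlarged balls to lie in the connector tube, and to miss the $\eta/2$-enlarged balls of both sticks, apart from the two end contacts.

\begin{lemma}\label{link}
Condition on the positions of the points of all the $\Xi_j$. Suppose that $\xi\in[\Xi_k]$ has a parent whose axis is at distance at least $L^{0.9}$. Then both sticks exist, and $\xi$ has a link, with probability at least $1-e^{-ck^2}$.
\end{lemma}

\begin{pf}
Fix one attempt for each stick. The two attempts use disjoint regions, and a chain is selected with probability at most three times its weight. Apply the Mecke formula, as in (\ref{plant}), to both chains together. The probability that these attempts are selected and there is no link is then at most $9$ times the following: the probability that two independent random chains, planted in an independent Poisson process $\widetilde\Pi$, both satisfy the event in (\ref{doob}) and have no link. There are at most $Ck^4$ pairs of attempts, so it suffices to bound this last probability by $e^{-ck^2}$.

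Call an index $i$ of a chain {\dof straight} if $|W_j-W_i|\le|j-i|/100$ whenever $|j-i|\le L^{0.6}$. This has probability at least $c$. Indeed, for any fixed $n_0$, the $n_0$ steps on either side of $i$ all have $\rho_j\le1/200$ with positive probability. Given the step lengths, Azuma's inequality deals with all $|j-i|>n_0$ with probability at least $1/2$, if $n_0$ is large.

Consider the $k^2$ heights $jL^{0.65}$ above $\xi$, for $1\le j\le k^2$. At each, take from each chain the ball whose index corresponds most nearly to that height, and call these balls $A,A'$. Both indices are straight with probability at least $c$, independently for different heights. When they are, we apply Theorem \ref{join} to $A,A'$ and $\widetilde\Pi$. Here $L^{0.9}/2\le D\le2kL$, and the direction $e$ is within $10^{-3}$ of horizontal. The regions $R(A,A')$ lie in the connector tube, and are disjoint for different heights. So, with probability at least $1-e^{-ck^2}$, either confinement fails or one of these applications succeeds.

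To see that success gives a link in the planted process, we check that $R(A,A')$ misses all the enlarged balls of the two chains except $A^+,A'^+$. By symmetry, consider $A=B_i$ and another ball $B_j$ of the same chain, and let $l=|j-i|$. If $l>L^{0.6}$, the two sets are separated by height. Otherwise, $B_j^+$ lies in a unit ball whose centre $X_i+z$ satisfies $|z|\ge l-1/4$ and $|z\cdot e|\le l/80$. Its points therefore have $s(y)\le1+l/80$, and are at distance at least $l-l/80-5/4$ from the line through the centres of $A,A'$. The condition $s(y)\ge5/4$ forces $l\ge20$, and this distance then exceeds $2s(y)+1$.

It remains to consider $H$, whose centre is $X_i+(r_i+3/4)e$. For $l\ge2$ this point is more than $2$ from $X_i+z$. For $l=1$, its squared distance from $X_j$ is at least
$$(r_i+r_j)^2+(r_i+\tfrac34)^2-0.05\ge(r_j+\tfrac34)^2+0.7 .$$
So $H^+$ misses $B_j^+$ in both cases, since $\eta$ is small. The centres of the string also lie outside $A^+\cup A'^+$, and the centres of $A,A'$ lie outside $R(A,A')$. Thus planting neither deletes a centre of the string nor adds a point to its enlarged balls.
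\end{pf}

\subsection*{Separation of the tubes}

Call $\xi\in[\Xi_k]$ {\dof clear} if it has a parent whose axis is at distance at least $L^{0.9}$, and its tubes meet no tube of any other point of level at least $k$, except that its connector tube meets the axis tube of its parent. Let $\mathcal B_k$ be the ball of radius $2kL$ about the origin.

\begin{lemma}\label{clear}
With probability at least $1-k^CL^{-0.1}$, every point of $\Xi_k$ in $\mathcal B_k$ is clear.
\end{lemma}

\begin{pf}
The expected number of these points is $Ck^d$, and each lacks a parent with probability at most $e^{-ck^m}$.

Consider the points of levels $k$, $k+1$ and $k+2$ within distance $20kL$ of the origin. By the Mecke formula, the following all hold, except with probability at most $k^CL^{-0.1}$:
\begin{itemize}
\item no two have heights within $L^{0.9}$ of each other;
\item no two have horizontal parts within $L^{0.9}$ of each other;
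\item no horizontal part is within $L^{0.9}$ of the line through two others.
\end{itemize}
The first condition separates connector tubes from one another, and the second separates axis tubes. The third separates a connector tube from all axis tubes except the two at its ends. This deals with all tubes of levels $k$ and $k+1$.

The tubes of levels $j\ge k+2$ are independent of $\Xi_k$ and $\Xi_{k+1}$. The tubes of a level-$k$ point can be covered by $CkL^{0.3}$ balls of radius $2L^{0.7}$. By stationarity, a given such ball meets a level-$j$ tube with probability at most
$$C\,2^{-jd}\cdot j2^j\cdot2^{0.7jm}=Cj\,2^{-0.3mj}.$$
Summing over $j$, the balls and the points gives at most $k^CL^{0.3-0.3m}$.
\end{pf}

\begin{pfof}{Theorem \ref{main}}
Keep the stick of every clear point that has one. If the sticks of $\xi$ and its parent are both kept and $\xi$ has a link, keep the first such link in lexicographic order, and call its error $\delta(\xi)$. By the definition of clearness, the $\eta/2$-enlargements of the kept balls are disjoint, except for consecutive balls and the end contacts of links. They contain no points of $\Pi'$ other than their own centres.

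We now remove the errors. Add $(-1)^i\tau(\xi)$ to the $i$th radius in the stick of $\xi$. Continue this alternating perturbation along the link of $\xi$, starting from the ball to which it is attached. All existing tangencies are preserved. The far end of the link touches the stick of the parent $\xi'$ precisely when
$$\tau(\xi)=\pm\tau(\xi')\pm\delta(\xi),$$
with signs determined by parities. Set $\tau(\xi)=0$ if $\xi$ has no kept link. These equations are solved by summing the signed errors along the line of ancestors of $\xi$, for as long as its links are kept. The series converges absolutely, and
$$|\tau(\xi)|\le\sum_{k\ge k_0}2^{-k/2}\le\eta/4$$
if $k_0$ is large. The perturbed balls therefore have positive bounded radii and disjoint interiors, and every kept link touches both its sticks.

Next we return to $\Pi$. The centres of kept balls are isolated in $\Pi'$, so they were not moved in Lemma \ref{random}. Every other point of $\Pi'$ is at distance at least $\eta/4$ from the perturbed balls. Hence every other point $x$ of $\Pi$ is at positive distance from them. Give $x$ a radius equal to one third of the minimum of $1$, its distance to these balls, and its distance to the rest of $[\Pi]$. The result is a Poisson hard sphere process with positive bounded radii. Each step commutes with translations, so it is a factor.

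Finally, apply the Borel--Cantelli lemma with Lemmas \ref{link} and \ref{clear}. Almost surely, for all large $k$, the ball $\mathcal B_k$ contains a point of $\Xi_k$, and every such point is clear and has a stick and a link. The parent of such a point lies in $\mathcal B_{k+1}$. There is therefore an infinite line of ancestors whose sticks and links are all kept. They belong to a single cluster, which is unbounded.
\end{pfof}

\section*{Open Problems}

\begin{itemize}
\item[(i)] Is there a percolating Poisson hard sphere process for $2\le d\le6$? A second moment bound for diffusive directed chains relies on transience in the horizontal directions, so $d=2$ and $d=3$ appear to need a different idea.
\item[(ii)] The factor in Theorem \ref{main} uses a preferred direction. Is there a percolating factor that commutes with all isometries?
\item[(iii)] Each radius in our construction depends on errors at arbitrarily large scales. Is there a percolating factor in which each radius is determined by the Poisson points within an almost surely finite distance?
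\end{itemize}

\end{document}
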